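\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{enumitem}
\setlist{topsep=2pt,itemsep=1pt,parsep=0pt}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\mst}{mst}

\title{A Short Proof of the Reduction from\\
Prize-Collecting $\Phi$-TSP to Prize-Collecting TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The prize-collecting $\Phi$-TSP extends the prize-collecting traveling salesperson problem (PCTSP) and its path version by imposing parity and connectivity requirements on a set of prescribed vertices. Li proved that a polynomial-time $\rho$-approximation for PCTSP yields a polynomial-time $(\rho+\varepsilon)$-approximation for this problem whenever the number of prescribed vertices is bounded. We give a short, self-contained proof of this theorem. The algorithm is one dynamic program. It calls the PCTSP algorithm in each part of a vertex partition and repairs the result with a spanning tree on the prescribed vertices of that part. A pigeonhole argument shows that, for some partition, these trees have negligible total length. The proof needs no linear programming duality, no algorithm for minimum $T$-joins or Steiner forests, no initial constant-factor approximation, and no iterative improvement of the ratio.
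\end{abstract}

\section{Introduction}

\subsection{PC-\texorpdfstring{$\Phi$}{Phi}-TSP and its special cases}

Let $G=(V,E)$ be a complete graph whose edge lengths $\ell:E\to\mathbb R_{\ge0}$ obey the triangle inequality, and let every vertex $v$ carry a penalty $\pi(v)\ge0$. In the prize-collecting TSP (PCTSP), we choose a closed walk from a given root, possibly without edges, and pay its length together with the penalties of the vertices it misses. In the prize-collecting stroll problem (PCS), the walk must instead lead from a given vertex $s$ to another given vertex $t$.

Li~\cite{LiPCS} placed both problems in one model, based on the $\Phi$-TSP of Traub, Vygen, and Zenklusen~\cite{TVZ}. An \emph{interface} is a triple $\Phi=(I,Q,\mathcal P)$, where $I\subseteq V$ is the set of \emph{prescribed vertices}, $Q\subseteq I$ has even size, and $\mathcal P$ is a partition of $I$. For an edge multiset $F$, write $V(F)$ for its set of endpoints and $\odd(F)$ for its set of odd-degree vertices. We call $F$ \emph{feasible} if it satisfies three constraints:
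\begin{enumerate}[label=(\roman*)]
\item \textbf{parity:} $\odd(F)=Q$;
\item \textbf{$I$-connectivity:} $F$ connects every vertex of $V(F)$ to some vertex of $I$;
\item \textbf{$\mathcal P$-connectivity:} $F$ connects any two vertices in the same class of $\mathcal P$.
\end{enumerate}
The \emph{cost} of $F$ is its length plus the penalties of the vertices outside $I\cup V(F)$. The prize-collecting $\Phi$-TSP (PC-$\Phi$-TSP) is to find a feasible multiset of minimum cost. A single prescribed vertex gives PCTSP, and the choice $I=Q=\{s,t\}$, $\mathcal P=\{I\}$ gives PCS.

\subsection{Related work}

Bienstock, Goemans, Simchi-Levi, and Williamson~\cite{BGSW} approximated PCTSP within $2.5$, and Goemans and Williamson~\cite{GW} within $2$. More recent ratios are $1.599$ by Blauth, Klein, and N\"agele~\cite{BKN}, $1.55576$ by Li~\cite{LiPCTSP}, and slightly less than $3/2$ by Alimi~\cite{Alimi}.

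Without penalties, Traub, Vygen, and Zenklusen~\cite{TVZ} reduced $\Phi$-TSP with a bounded interface, and hence the path TSP, to TSP with an arbitrarily small loss. They guess the edges of an optimum solution in cuts that it crosses few times, an idea that goes back to Blum et al.~\cite{Blum}, and they improve the ratio over a constant number of rounds. Traub and Vygen~\cite[Chapter~16]{TV} gave another iterative proof, which covers a fixed number of paths. Li~\cite{LiPCS} extended the method of~\cite{TVZ} to penalties, and this is the only earlier proof of Theorem~\ref{thm:main} that we know.

Closest to our algorithm is Li's later reduction of the asymmetric path TSP to the asymmetric TSP~\cite{LiATSP}, whose results concern problems in which all vertices must be visited. It already replaces the rounds by one dynamic program that splits vertex sets in two and calls the tour algorithm on the final parts. Its vertex sets come from a precomputed constant-factor solution. Its analysis bounds the error in a part by the diameter times the number of pieces of the optimum solution in the part, and it charges the growth in the number of guessed edges to the cost of the edges being cut. We use the same form of dynamic program, with other vertex sets and a different analysis.

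\subsection{Our results}

We give a new proof of the main theorem of~\cite{LiPCS}.

\begin{theorem}[Li~\cite{LiPCS}]
\label{thm:main}
Fix an integer $k\ge1$ and a number $\varepsilon>0$. If PCTSP has a polynomial-time $\rho$-approximation algorithm, then PC-$\Phi$-TSP with $|I|\le k$ has a polynomial-time $(\rho+\varepsilon)$-approximation algorithm.
\end{theorem}

With $n=|V|$, our algorithm makes $n^{O(m^2)}$ calls to the PCTSP algorithm, where $m=k(10h)^h$ and $h=\lceil16/\varepsilon\rceil$. The reduction does not depend on $\rho$. The case $k=2$ contains PCS.

\begin{corollary}[Li~\cite{LiPCS}]
Every polynomial-time approximation ratio for PCTSP is also achievable for PCS, up to any fixed additive error $\varepsilon>0$.
\end{corollary}

The proof relies on no result of the papers above. It uses two elementary properties of spanning trees, which we prove in Lemma~\ref{lem:tree}.

\subsection{Overview of the approach}

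\noindent\textbf{The earlier proof.}
The algorithm of~\cite{LiPCS} contracts $I$, solves PCTSP, and repairs the result with a minimum $T$-join and a Steiner forest. If either repair is expensive, a dynamic program over the laminar support of a dual solution guesses part of an optimum solution and passes the rest to a weaker algorithm for PC-$\Phi$-TSP. The $T$-join depends on the computed tour, and an optimum solution need not cross the sets of its dual, so a further recursion handles uncrossed sets. The whole construction improves the ratio slightly and is then iterated.

\medskip\noindent\textbf{One repair cost.}
We keep the contraction but repair with a minimum spanning tree on $I$, using each tree edge once or twice (Section~\ref{sec:basic}). This tree may be much longer than an optimum solution. Its advantage is that it depends only on $I$, and not on $Q$, $\mathcal P$, or the computed tour. The dynamic program (Section~\ref{sec:dp}) applies this repair in each part of a partition of $V$, with the endpoints of the optimum edges between parts as additional prescribed vertices. What remains is a statement about one fixed solution: some partition available to the dynamic program has short trees.

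\medskip\noindent\textbf{Choosing the partition.}
In each part, we grow balls at equal speed around the prescribed vertices and call the resulting clusters moats (Section~\ref{sec:refine}). We first split along moats that the optimum solution does not cross, until none is left. After that, up to a small error, the trees are at most four times as long as the optimum edges that cross rarely crossed moats. We split along all these moats and repeat. An edge is cut only once, so in one of $h$ rounds the edges being cut have at most a $1/h$ fraction of the total length. In that round the trees are short. The rounds occur only in the analysis.

\medskip\noindent\textbf{Origins of the ideas.}
Induced interfaces and the distinction between rarely and often crossed cuts are from~\cite{TVZ}. The contraction, the treatment of penalties, and splitting along uncrossed sets are from~\cite{LiPCS}. The form of the dynamic program and the use of the fact that an edge is cut only once appear in~\cite{LiATSP}. Our regions resemble the boxed sets of~\cite{TV}, moats are classical~\cite{JP,GW}, and the final averaging is in the spirit of Baker~\cite{Baker}. Our contribution is the use of the spanning tree as the only measure of error, together with the partition result for it (Lemma~\ref{lem:partition}).

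\section{Preliminaries}

Sizes and lengths of edge multisets count multiplicities, $\uplus$ denotes their sum, and $\ell(vv):=0$. For $S\subseteq V$, let $\delta(S)$ be the set of edges with exactly one endpoint in $S$; these edges \emph{cross} $S$. For an edge multiset $F$, the multisets $F\cap\delta(S)$ and $F[S]$ consist of all copies of edges of $F$ that cross $S$ and that lie inside $S$, respectively. If $\Psi$ is an interface whose prescribed vertices lie in $S$, then $(S,\Psi)$ denotes the PC-$\Psi$-TSP instance on the induced subgraph $G[S]$, with the original lengths and penalties. For $T\subseteq V$, let $\mst(T)$ be the length of a minimum spanning tree of $G[T]$, with $\mst(\emptyset):=0$.

\begin{lemma}
\label{lem:tree}
Let $K$ be a minimum spanning tree of $G[T]$, where $T\ne\emptyset$.
\begin{enumerate}[label=(\alph*)]
\item For every $R\subseteq T$ of even size, one can find $K'\subseteq K$ with $\odd(K')=R$ in polynomial time.
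\item If the edges of length at most $t$ divide $T$ into $p$ connected components, then exactly $p-1$ edges of $K$ are longer than $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), pair up the vertices of $R$ and take the symmetric difference of the tree paths joining the pairs. For (b), minimality of $K$ implies that no edge on the tree path from $x$ to $y$ is longer than $xy$. So the tree edges of length at most $t$ form a forest with the same $p$ components, and $K$ has $p-1$ further edges.
\end{proof}

\section{The basic algorithm}
\label{sec:basic}

Consider an instance with interface $\Phi=(I,Q,\mathcal P)$. If $I=\emptyset$, the basic algorithm returns the empty multiset, as nothing else is feasible. Otherwise it takes three steps.
\begin{enumerate}[label=\textbf{(B\arabic*)},leftmargin=*]
\item Contract $I$ to a root, keeping parallel edges and deleting loops, and call the result $G/I$. Run the $\rho$-approximation algorithm for PCTSP on the shortest-path metric of $G/I$, with penalties $\pi$ on $V\setminus I$ and penalty $0$ at the root.
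\item Replace each edge of the returned walk by a shortest path in $G/I$. Let $H$ be the resulting multiset, read as edges of $G$. Since $H$ forms a closed walk from the root in $G/I$, we have $\odd(H)\subseteq I$, and $H$ connects every vertex of $V(H)$ to $I$.
\item Compute a minimum spanning tree $K$ of $G[I]$. The symmetric difference $\odd(H\uplus K)\,\triangle\,Q$ is a subset of $I$ of even size, so by Lemma~\ref{lem:tree}(a) it equals $\odd(K')$ for some $K'\subseteq K$. Return $H\uplus K\uplus K'$.
\end{enumerate}

\begin{lemma}
\label{lem:basic}
On an instance with optimum value $\OPT$, the basic algorithm returns a feasible solution of cost at most $\rho\,\OPT+2\mst(I)$.
\end{lemma}

\begin{proof}
We may assume $I\ne\emptyset$. The output has odd degree exactly at $Q$ and connects all of $I\cup V(H)$, so it is feasible.

Now contract $I$ in an optimum solution. By $I$-connectivity, every remaining edge is connected to the root. All other vertices have even degree, and therefore the root does too. By Euler's theorem we obtain a closed walk from the root, so the PCTSP instance has optimum value at most $\OPT$. Step (B2) preserves the length and loses no visited vertex, so $H$ costs at most $\rho\,\OPT$. Step (B3) adds length at most $2\mst(I)$ and no penalty.
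\end{proof}

\section{The dynamic program}
\label{sec:dp}

The dynamic program has an integer parameter $m\ge k$. For $J\subseteq V$ and $r\ge0$, put
\[
N(J,r):=\{v\in V:\ell(vx)\le r\text{ for some }x\in J\}.
\]
An \emph{$m$-region} is a nonempty intersection of at most $m$ sets, each of the form $N(J,r)$ or $V\setminus N(J,r)$ with $1\le|J|\le m$. The set $V$ counts as the empty intersection. Algorithm~\ref{alg:dp} solves each instance on an $m$-region either by the basic algorithm or by joining solutions on two smaller $m$-regions.

\begin{algorithm}[ht]
\caption{\textsc{RegionDP}$(G,\ell,\pi,\Phi,m)$}
\label{alg:dp}
\For{each $m$-region $S$, from smaller to larger, and each interface $\Psi$ on $S$ with at most $m$ prescribed vertices}{
  $Z[S,\Psi]\gets$ the output of the basic algorithm on $(S,\Psi)$\;
  \For{each partition of $S$ into two $m$-regions $A,B$, all interfaces $\Psi'$ on $A$ and $\Psi''$ on $B$ with at most $m$ prescribed vertices each, and each multiset $X$ of at most $m$ edges between $A$ and $B$}{
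    $H\gets Z[A,\Psi']\uplus Z[B,\Psi'']\uplus X$\;
    \If{$H$ is feasible for $(S,\Psi)$ and cheaper than $Z[S,\Psi]$}{$Z[S,\Psi]\gets H$\;}
  }
}
\Return $Z[V,\Phi]$\;
\end{algorithm}

Every table entry is feasible for its instance. There are at most $n^m$ choices of $J$, and each gives at most $n$ different sets $N(J,r)$. So the $m$-regions number $n^{O(m^2)}$ and can be listed, and there are $n^{O(m)}$ choices of each interface and of $X$. A table entry is the sum of at most $n$ outputs of the basic algorithm and at most $n$ multisets $X$. Hence the algorithm runs in polynomial time for fixed $m$, with $n^{O(m^2)}$ calls to the PCTSP algorithm.

For the rest of the paper, fix an optimum solution $F^*$ of the input instance, of cost $\OPT$. For $S\subseteq V$, let $I_S$ consist of the vertices of $S$ that belong to $I$ or are incident to an edge of $F^*\cap\delta(S)$. The \emph{induced interface} on $S\ne V$ is
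\[
\Phi_S:=\bigl(I_S,\ \odd(F^*[S]),\ \mathcal P_S\bigr),
\]
where two vertices of $I_S$ share a class of $\mathcal P_S$ if and only if $F^*[S]$ connects them. We set $\Phi_V:=\Phi$, and we write $c_S(H)$ for the cost of $H$ in the instance $(S,\Phi_S)$.

A vertex of $S\setminus I_S$ has the same even degree in $F^*[S]$ as in $F^*$, so $\Phi_S$ is indeed an interface. Moreover, a path in $F^*$ from a vertex of $S$ to $I$ reaches $I_S$ before it can leave $S$. Hence $F^*[S]$ is feasible for $(S,\Phi_S)$.

\begin{lemma}
\label{lem:glue}
Let $S$ be the disjoint union of nonempty sets $A$ and $B$, and let $X$ consist of the edges of $F^*$ between $A$ and $B$. If $H_A$ and $H_B$ are feasible for $(A,\Phi_A)$ and $(B,\Phi_B)$, then $H:=H_A\uplus H_B\uplus X$ is feasible for $(S,\Phi_S)$, and
\[
c_S(H)=c_A(H_A)+c_B(H_B)+\ell(X).
\]
\end{lemma}

\begin{proof}
Let $W:=I_A\cup I_B=I_S\cup V(X)$. Then $I_S\cup V(H)$ is the union of $I_A\cup V(H_A)$ and $I_B\cup V(H_B)$, which gives the cost formula. Replacing $F^*[A]$ by $H_A$ and $F^*[B]$ by $H_B$ changes no degree parity, so $\odd(H)=\odd(F^*[S])$.

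Suppose that a path in $F^*[S]$ joins two vertices of $W$. Deleting its edges in $X$ leaves subpaths that lie in $F^*[A]$ and have both ends in $I_A$, or lie in $F^*[B]$ and have both ends in $I_B$. The ends of each subpath share a class of $\mathcal P_A$ or $\mathcal P_B$, so $H$ connects them. Thus $H$ connects any two vertices of $W$ that $F^*[S]$ connects. Since $F^*[S]$ is feasible, it follows that $H$ satisfies the partition constraint of $\Phi_S$ and connects every vertex of $W$ to $I_S$. Finally, $H$ connects every vertex of $V(H)$ to $W$, because $H_A$ and $H_B$ are feasible.
\end{proof}

Put $b(S):=|I\cap S|+|F^*\cap\delta(S)|$, so that $|I_S|\le b(S)$. Call a partition of $V$ \emph{$m$-admissible} if it can be obtained from $\{V\}$ by repeatedly splitting a part in two, such that every set $S$ that occurs is an $m$-region with $b(S)\le m$. An $m$-admissible partition is also $m'$-admissible for every $m'\ge m$.

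\begin{lemma}
\label{lem:dp}
For every $m$-admissible partition $\mathcal C$, the output of Algorithm~\ref{alg:dp} costs at most
\[
\rho\,\OPT+2\sum_{C\in\mathcal C}\mst(I_C).
\]
\end{lemma}

\begin{proof}
For every set $S$ that occurs in the construction of $\mathcal C$, the table has an entry $Z[S,\Phi_S]$. We show by induction on $|S|$ that
\[
c_S(Z[S,\Phi_S])\le\rho\,c_S(F^*[S])+2\sum_{C\in\mathcal C,\ C\subseteq S}\mst(I_C).
\]
If $S\in\mathcal C$, this follows from Lemma~\ref{lem:basic}, because $F^*[S]$ is feasible. Otherwise $S$ is split into sets $A$ and $B$. The multiset $X$ of edges of $F^*$ between them has size at most $b(A)\le m$, so the algorithm tries $Z[A,\Phi_A]\uplus Z[B,\Phi_B]\uplus X$. Applying Lemma~\ref{lem:glue} to this candidate and to $F^*[S]$ gives
\begin{align*}
c_S(Z[S,\Phi_S])&\le c_A(Z[A,\Phi_A])+c_B(Z[B,\Phi_B])+\ell(X),\\
c_S(F^*[S])&=c_A(F^*[A])+c_B(F^*[B])+\ell(X).
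\end{align*}
The bound for $S$ now follows from the bounds for $A$ and $B$, since $\rho\ge1$. The case $S=V$ is the lemma.
\end{proof}

\section{The refinement procedure}
\label{sec:refine}

It remains to find an admissible partition with short trees. Fix an integer $h\ge1$.

Let $S\subseteq V$ and $r\ge0$, and consider the graph on $I_S$ formed by the edges of length at most $2r$. If it has at least two components, then for each component $J$ we call $S\cap N(J,r)$ a \emph{moat} of $S$ with \emph{radius} $r$ and \emph{core} $J$. Moats have two immediate properties.
\begin{enumerate}[label=\textbf{(M\arabic*)},leftmargin=*]
\item Moats of equal radius are disjoint, by the triangle inequality. As every moat $U$ contains its core, both $U$ and $S\setminus U$ meet $I_S$.
\item Moats with the same core are nested. There are at most $2|I_S|$ different cores, because components only merge as $r$ grows.
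\end{enumerate}
A moat of $S$ is \emph{uncrossed} if no edge of $F^*[S]$ crosses it, and \emph{light} if at most $h$ edges of $F^*[S]$ do. Let $Y_S$ consist of the edges of $F^*[S]$ that cross some light moat of $S$.

\begin{lemma}
\label{lem:moats}
If $S$ has no uncrossed moat, then $\mst(I_S)\le4\,\ell(Y_S)+\frac4h\,\ell(F^*[S])$.
\end{lemma}

\begin{proof}
We may assume $|I_S|\ge2$. Let $\mathcal M_r$ be the family of moats of $S$ with radius $r$, and let $K$ be a minimum spanning tree of $G[I_S]$. By Lemma~\ref{lem:tree}(b), at most $|\mathcal M_r|$ edges of $K$ are longer than $2r$. Integrating over $r$ gives
\begin{equation}
\label{eq:tree}
\tfrac12\mst(I_S)\le\int_0^\infty|\mathcal M_r|\,dr.
\end{equation}

Next, let $e=uv$ be an edge of $G[S]$, and let $x$ be a vertex of $I_S$ nearest to $u$. Suppose that $U\in\mathcal M_r$ contains $u$ but not $v$. Then $\ell(ux)\le r$, so $u$ lies in the moat of radius $r$ whose core contains $x$. By (M1), that moat is $U$. Since $v\notin U$, we get
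\[
\ell(ux)\le r<\ell(vx)\le\ell(ux)+\ell(e).
\]
So $r$ is confined to an interval of length $\ell(e)$, and for each $r$ there is at most one such $U$. The same holds with $u$ and $v$ exchanged. Hence
\begin{equation}
\label{eq:edge}
\int_0^\infty\bigl|\{U\in\mathcal M_r:e\in\delta(U)\}\bigr|\,dr\le2\ell(e).
\end{equation}

Every light moat is crossed by an edge of $Y_S$, since no moat is uncrossed. Every other moat is crossed by more than $h$ edges of $F^*[S]$. Thus every moat $U$ satisfies
\[
1\le|Y_S\cap\delta(U)|+\tfrac1h\,|F^*[S]\cap\delta(U)|.
\]
Summing over $U\in\mathcal M_r$, integrating, and applying~\eqref{eq:edge} to each edge bounds the right side of~\eqref{eq:tree} by $2\ell(Y_S)+\frac2h\ell(F^*[S])$.
\end{proof}

The procedure alternates between two kinds of refinement. The first establishes the hypothesis of Lemma~\ref{lem:moats}, and the second cuts the edges of $Y_S$.

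\begin{lemma}
\label{lem:refine}
Every $m$-admissible partition $\mathcal C$ has
\begin{enumerate}[label=(\alph*)]
\item a $2m$-admissible refinement in which no part has an uncrossed moat, and
\item a $5hm$-admissible refinement in which, for every $S\in\mathcal C$, each edge of $Y_S$ joins two different parts.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) While some current part $S$ has an uncrossed moat $U$, split $S$ into $U$ and $S\setminus U$. No edge of $F^*$ joins these sets, so $b(U)+b(S\setminus U)=b(S)$, and both terms are positive by (M1). Hence every set created has $b$-value at most $m$ and arises from a part of $\mathcal C$ by at most $m$ splits. Each split intersects a set with some $N(J,r)$ or its complement, where $|J|\le m$. So every set created is a $2m$-region.

(b) Treat each $S\in\mathcal C$ separately, keeping the moats of $S$ fixed throughout. While some light moat $U$ of $S$ divides a current part $A\subseteq S$ into nonempty sets $A\cap U$ and $A\setminus U$, split $A$ into these sets. At the end, each light moat of $S$ is a union of parts, so each edge of $Y_S$ joins two different parts.

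Every set $A$ created arises from $S$ by intersecting with some light moats and removing others. For each core, only the smallest moat of the first kind and the largest of the second kind matter. By (M2), at most $4m$ light moats therefore suffice to define $A$, and $A$ is a $5m$-region. An edge of $F^*\cap\delta(A)$ either crosses $S$, or belongs to $F^*[S]$ and crosses one of these moats. Thus $b(A)\le b(S)+4mh\le5hm$.
\end{proof}

\begin{lemma}
\label{lem:partition}
For $m=k(10h)^h$, some $m$-admissible partition $\mathcal D$ satisfies $\sum_{S\in\mathcal D}\mst(I_S)\le\frac8h\,\ell(F^*)$.
\end{lemma}

\begin{proof}
The partition $\mathcal C_0:=\{V\}$ is $k$-admissible. For $j=1,\dots,h$, obtain $\mathcal D_j$ from $\mathcal C_{j-1}$ by Lemma~\ref{lem:refine}(a), and $\mathcal C_j$ from $\mathcal D_j$ by Lemma~\ref{lem:refine}(b). By induction, $\mathcal D_j$ and $\mathcal C_j$ are $k(10h)^j$-admissible, and hence $m$-admissible.

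Let $Y_j:=\biguplus_{S\in\mathcal D_j}Y_S$. Each edge of $Y_j$ lies inside a part of $\mathcal D_j$, but joins different parts of $\mathcal C_j$ and of all later partitions. So $Y_1,\dots,Y_h$ are disjoint submultisets of $F^*$, and $\ell(Y_j)\le\ell(F^*)/h$ for some $j$. Summing Lemma~\ref{lem:moats} over the parts of this $\mathcal D_j$ gives
\[
\sum_{S\in\mathcal D_j}\mst(I_S)\le4\,\ell(Y_j)+\frac4h\,\ell(F^*)\le\frac8h\,\ell(F^*).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:dp} with $m:=k(10h)^h$, where $h:=\lceil16/\varepsilon\rceil$. As $m$ is a constant, this takes polynomial time. The output is feasible, and by Lemmas~\ref{lem:dp} and~\ref{lem:partition} its cost is at most
\[
\rho\,\OPT+\frac{16}{h}\,\ell(F^*)\le(\rho+\varepsilon)\,\OPT.\qedhere
\]
\end{proof}

\section{Conclusion}

The reduction from PC-$\Phi$-TSP to PCTSP follows from one dynamic program and a partition lemma that involves neither the penalties nor the PCTSP algorithm. Li's extension to a fixed number of prescribed terminal pairs~\cite[Appendix~A]{LiPCS} uses Theorem~\ref{thm:main} only through its statement, so it can be combined with the present proof.

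If all penalties are infinite, every call in (B1) is an instance of metric TSP, and the same argument proves the reduction of~\cite{TVZ} for complete metric graphs. It does not give their result for unweighted graphs, because the instances in (B1) need not be graph metrics. As in the earlier reductions, the degree of the running time grows quickly with $1/\varepsilon$ and depends on the number of prescribed vertices.

\end{document}
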